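\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\AGaL}{A\Gamma L}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\PSiL}{P\Sigma L}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PGaU}{P\Gamma U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\case}[1]{\smallskip\noindent\underline{\textbf{#1:}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
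\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of completely transitive designs]
{Classification of Completely Transitive Designs\\ with a Primitive Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of $k$-subsets of a $v$-set is a \emph{completely transitive design} if the parts of its distance partition in the Johnson graph $J(v,k)$ are the orbits of a group of permutations of the points. In 1997 Godsil and Praeger found the examples whose group is not primitive, and posed the primitive case as a problem. We solve their problem for $3\leq k\leq v/2$, with no assumption on the minimum distance or the covering radius. It turns out that the group is $2$-transitive, $k$ is at most $11$, and the covering radius is at most $3$.
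\end{abstract}

\thanks{{\it Key words and phrases:} completely transitive designs, completely regular codes, Johnson graphs, $2$-transitive groups.}

\maketitle

\section{Introduction}\label{intro}

The search for completely regular codes in Johnson graphs goes back to Delsarte \cite{del}. Such codes can be viewed as designs. Those of strength $0$ were determined by Meyerowitz \cite{mey}, and those of strength $1$ and minimum distance at least $2$ by Martin \cite{mar1}, but no general list is known. Godsil and Praeger \cite{gp} proposed to study the designs whose regularity is explained by a group. Let $\Omega$ be a set of $v$ points and let $C$ be a \emph{design} in $J(v,k)$, by which we mean a non-empty proper subset of the set of $k$-subsets of $\Omega$. Write $C_i$ for the set of vertices at distance $i$ from $C$, and $\rho$ for the \emph{covering radius}, the largest $i$ with $C_i\neq\emptyset$. For $G\leq\Sym(\Omega)$, the design $C$ is \emph{$G$-completely transitive} if $C_0,\ldots,C_\rho$ are $G$-orbits. Taking complements, we may suppose that $k\leq v/2$.

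Godsil and Praeger found all examples with $G$ intransitive or imprimitive, and asked for a classification when $G$ is primitive \cite[Problem 3.3]{gp}. They obtained partial results for minimum distance $\delta\geq3$. In that case the stabiliser of a codeword $\alpha$ is transitive on $\alpha\times(\Omega\setminus\alpha)$, and this forces a primitive group to be $2$-transitive. Codes with this local property were studied further by Liebler and Praeger \cite{lp}, Neunh\"offer and Praeger \cite{np}, Durante \cite{dur} and Bamberg et al.\ \cite{bdip}. However, the property fails for every design with $\delta=1$, so their results do not reach the general problem.

Our starting point is the method used by Gillespie, Giudici and Praeger \cite{ggp} for codes in Hamming graphs. A completely transitive group has few orbits on vertices, and so is large; this is then tested against the list of $2$-transitive groups. A similar order bound appears in \cite[Cor.~4.3]{gp}. In both papers $2$-transitivity comes from a lower bound on $\delta$. We count orbits in each eigenspace of the graph separately. This limits the number of orbits on $j$-subsets for \emph{every} $j\leq k$, and makes a hypothesis on $\delta$ unnecessary.

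\begin{theorem}\label{main}
Let $C$ be a design in $J(v,k)$, where $3\leq k\leq v/2$. Then $C$ is $G$-completely transitive for some primitive group $G\leq\Sym(\Omega)$ if and only if, for some $v$, $\cO$ and $k$ as in a line of Table~\ref{tab}, either
\begin{itemize}
\item[(i)] $C$ consists of all $k$-sets that contain the greatest possible number of members of $\cO$, or
\item[(ii)] $C$ consists of all $k$-sets that contain the least possible number of members of $\cO$.
\end{itemize}
In each case $G$ may be taken to be the group in that line.
\end{theorem}

\begin{table}[t]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{r l l l l l}
\hline\hline
Line&Group&$v$&$\cO$&$k$ with $\rho=1$&$k$ with $\rho\geq2$\\
\hline
1&$\PGaL(d+1,q)$, $d\geq2$&$\frac{q^{d+1}-1}{q-1}$&collinear triples&3&4 if $d=2$, $q\in\cQ$\\
2&$\AGaL(d,q)$, $d\geq2$, $q\in\cQ$&$q^d$&collinear triples&3; 4 if $v=9$&\\ \hline
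3&$\AGL(1,v)$&7, 11&triples $\{x-y,x,x+y\}$&3&\\
4&$2^{2m}{:}\Sp(2m,2)$, $m\geq2$&$2^{2m}$&symplectic two-graph&3&\\
5&$\AGL(d,2)$, $d\geq3$&$2^d$&affine planes&4; 5 if $d\geq4$&6, 7 if $d=4$\\ \hline
6&$\PSiL(2,q)$, $q\equiv1\bmod 4$&$q+1$&Paley two-graph&3&4 if $v=10$\\
7&$\Sp(2m,2)$, $m\geq3$&$2^{2m-1}\pm2^{m-1}$&orthogonal two-graph&3&4 if $v=28$\\
8&$Co_3$&276&McLaughlin two-graph&3&4\\
9&$\PGaU(3,4)$&65&collinear triples of the unital&3&\\
10&$\Aut(\Sz(q))$, $q=8,32$&$q^2+1$&triples fixed by an involution&3&\\
11&$\PSL(2,11)$&11&triples in a biplane block&3&\\ \hline
12&$\PGL(2,7)$&8&harmonic quadruples&4&\\
13&$\PGaL(2,q)$, $q=9,11$&$q+1$&harmonic quadruples&4, 5&\\
14&$\PGaL(2,16)$&17&4-subsets of $\F_4$-sublines&4&5\\
15&$M_{11}$&11&blocks of $S(4,5,11)$&5&\\
16&$M_{12}$&12&blocks of $S(5,6,12)$&6&\\
17&$M_{11}$&12&4-sets in a $3$-$(12,6,2)$ block&4, 5&6\\
18&$M_{22}.2$&22&4-subsets of hexads&4&5\\
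19&$M_{23}$&23&5-subsets of heptads&5&6, 7\\
20&$M_{24}$&24&6-subsets of octads&6, 7&8, 9, 10, 11\\
\hline
\end{tabular}
\smallskip
\caption{The examples. Here $\cQ=\{3,4,5,8,32\}$. In the last column $\rho=2$, except that $\rho=3$ in line 19 for $k=7$.}
\label{tab}
\end{table}

\begin{corollary}\label{cor}
Let $C$ be $G$-completely transitive in $J(v,k)$, with $G$ primitive and $3\leq k\leq v/2$. Then $k\leq11$ and $\rho\leq3$. If $k\geq6$ then $v\leq24$, and if $\rho=3$ then $C$ or $C_3$ is the Witt design $S(4,7,23)$.
\end{corollary}

Together with \cite[Sec.~3]{gp}, Theorem~\ref{main} gives all completely transitive designs with $3\leq k\leq v/2$. For $k=2$ such a design is the edge set of a $2$-set-homogeneous graph. These graphs are treated by Li, Yin and Zhou \cite{lyz}, and we do not consider them. As in \cite[Problem 3.3]{gp}, our groups act on points, so the complementing automorphism of $J(2k,k)$ is not used.

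Many of the individual designs are familiar; what is new is that the list is complete. For instance, the lines of $\PG(2,2)$ and $\PG(2,3)$ and the Witt designs on $11$, $12$, $23$ and $24$ points occur in \cite{gp} (see also \cite{mar2}), where further cases of lines 19 and 20 are left undecided. The orbits of $2$-transitive groups on triples have recently been tabulated by Zhang \cite{zhang}; we derive directly the counts that we need.

Section~\ref{prelim} contains the orbit count and some background material. In Section~\ref{basic} we show that $G$ is $2$-transitive, by an elementary argument, and we deal with collinear triples in projective and affine spaces. The groups of affine type and of almost simple type are examined in Sections~\ref{affine} and~\ref{as}, and the results are assembled in Section~\ref{proof}. The classification of finite simple groups enters through the list of $2$-transitive groups.

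\section{Definitions and Preliminaries}\label{prelim}

\subsection{Designs in Johnson Graphs}
The vertices of $J(v,k)$ are the $k$-subsets of $\Omega$, and the distance between $\alpha$ and $\beta$ is $k-|\alpha\cap\beta|$. For $G\leq\Sym(\Omega)$ let $n_j=n_j(G)$ be the number of $G$-orbits on $j$-subsets. Thus $G$ is $j$-homogeneous when $n_j=1$.

\begin{definition}
An integer $k$ is \emph{admissible} for $G$ if $3\leq k\leq v/2$ and $J(v,k)$ contains a $G$-completely transitive design. Such a design has covering radius $n_k-1$.
\end{definition}

\begin{lemma}\label{path}
\begin{itemize}
\item[(i)] If $C$ is $G$-completely transitive, then the $G$-completely transitive designs in $J(v,k)$ are precisely $C$ and $C_\rho$. Moreover, the $k$-sets containing a given $(k-1)$-set lie in at most two $G$-orbits, and so do the $k$-subsets of a given $(k+1)$-set.
\item[(ii)] A $G$-invariant design of covering radius at least $n_k-1$ is $G$-completely transitive. In particular, if $n_k=2$ then both orbits are.
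\end{itemize}
\end{lemma}

\begin{proof}
Join two orbits when some edge of $J(v,k)$ runs between them. An orbit is $G$-completely transitive exactly when the resulting graph is a path with that orbit at one end. The two families in (i) are cliques, and a path has no triangles. In (ii), the distance partition has at least $n_k$ parts, and each is a union of orbits.
\end{proof}

\subsection{Orbits on smaller subsets}
We use the following description of the eigenspaces of $J(v,k)$ for $k\leq v/2$ \cite[Sec.~4.2]{del}. The space of real functions on $k$-sets is $V_0\oplus\cdots\oplus V_k$, where the adjacency operator $A$ acts on $V_j$ as $\theta_j=(k-j)(v-k-j)-j$, and $\theta_0>\cdots>\theta_k$. The map that sends a function $h$ on $j$-sets to the function $\alpha\mapsto\sum_{\tau\subseteq\alpha}h(\tau)$ is injective, commutes with $\Sym(\Omega)$, and has image $V_0\oplus\cdots\oplus V_j$. Taking $G$-fixed vectors, we obtain
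\begin{equation}\label{dim}
\dim V_j^G=n_j-n_{j-1}\qquad(1\leq j\leq k).
\end{equation}
In particular $n_0\leq n_1\leq\cdots\leq n_k$, which is the Livingstone--Wagner inequality.

The next lemma combines \eqref{dim} with two known properties of the quotient matrix of a completely regular code: its eigenvalues are simple, and its second eigenvector is monotone (see Koolen, Lee and Martin \cite[Sec.~2]{klm}). We include their short proofs.

\begin{lemma}\label{key}
Let $C$ be $G$-completely transitive in $J(v,k)$ with $k\leq v/2$, and let $t<k$ be maximal with $n_t=1$.
\begin{itemize}
\item[(i)] For $1\leq j\leq k$ we have $n_j\leq n_{j-1}+1$. Hence $n_{t+1}=2$, and
\begin{equation}\label{bound}
n_j\leq j-t+1\quad\text{and}\quad\binom vj\leq(j-t+1)|G|\qquad\text{for }t\leq j\leq k.
\end{equation}
\item[(ii)] Let $\cO$ be either orbit on $(t+1)$-sets, and let $f(\alpha)$ be the number of members of $\cO$ contained in $\alpha$. Then the values of $f$ on $C_0,C_1,\ldots,C_\rho$ are strictly monotone.
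\end{itemize}
\end{lemma}

\begin{proof}
Identify a $G$-invariant function $u$ with its values $u_0,\ldots,u_\rho$ on $C_0,\ldots,C_\rho$. Let a vertex of $C_i$ have $c_i$ neighbours in $C_{i-1}$ and $b_i$ in $C_{i+1}$. These numbers are positive, except that $c_0=b_\rho=0$. With $w_i=u_i-u_{i+1}$ we have
\[
(Au)_i=\theta_0u_i+c_iw_{i-1}-b_iw_i .
\]
So an invariant eigenvector with a given eigenvalue is determined recursively by $u_0$. Thus $\dim V_j^G\leq1$, and (i) follows from \eqref{dim}.

The map $u\mapsto w=(w_0,\ldots,w_{\rho-1})$ is onto $\mathbb R^\rho$ with kernel $V_0$, and
\[
(Au)_i-(Au)_{i+1}=c_iw_{i-1}+(\theta_0-b_i-c_{i+1})w_i+b_{i+1}w_{i+1}.
\]
Hence $A$ induces on $\mathbb R^\rho$ a tridiagonal matrix $A'$ whose entries next to the diagonal are positive. Its eigenvalues are the $\theta_j$ with $j\geq1$ and $V_j^G\neq0$, and the largest is $\theta_{t+1}$. Now $f$ is the image of the characteristic function of $\cO$, so it is a non-constant element of $V_0\oplus V_{t+1}^G$. Its vector of differences is therefore an eigenvector of $A'$ for $\theta_{t+1}$. By the Perron--Frobenius theorem, applied to $A'+cI$ for large $c$, the entries of this vector are all positive or all negative.
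\end{proof}

\begin{corollary}\label{over}
In Lemma~\ref{key}, if $G\leq H\leq\Sym(\Omega)$ and $H$ preserves $\cO$, then $C$ is $H$-completely transitive.
\end{corollary}

\begin{proof}
The group $H$ preserves $f$, and so fixes each $C_i$ setwise.
\end{proof}

Whenever $\cO$ is given, we use the notation $f$ for subsets of any size. For a set $\beta$ and a point $x$, let $\deg_\beta(x)$ be the number of members of $\cO$ that contain $x$ and lie in $\beta\cup\{x\}$. Since $f$ is constant on orbits, Lemma~\ref{path}(i) gives the following test.

\begin{corollary}\label{test}
Let $k$ be admissible for $G$. If $|\beta|=k-1$ then $\deg_\beta$ takes at most two values outside $\beta$. If $|\beta|=k+1$ then it takes at most two values on $\beta$.
\end{corollary}

\subsection{Cross-ratios}
For $q=p^e\geq3$ with $p$ prime, let $N(q)$ be the number of orbits on $\F_q\setminus\{0,1\}$ of the group $S_3\times Z_e$ generated by $\lambda\mapsto1-\lambda$, $\lambda\mapsto1/\lambda$ and $\lambda\mapsto\lambda^p$. This is the number of orbits of $\PGaL(2,q)$ on $4$-subsets of the projective line, and also of $\AGaL(1,q)$ on $3$-subsets of the affine line. For $\PGL(2,q)$ and $\AGL(1,q)$ one counts the orbits of $S_3$ instead.

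\begin{lemma}\label{cross}
We have $N(q)=1$ if and only if $q\in\cQ$, and $N(q)=2$ if and only if $q\in\{7,9,11,16\}$. The group $S_3$ has one orbit for $q=8$, and five for $q=32$.
\end{lemma}

\begin{proof}
If $N(q)\leq2$ then $q-2\leq12e$, so $q\leq16$ or $q\in\{25,27,32,64\}$. The orbits of $S_3$ are regular, apart from $\{-1,2,1/2\}$ for odd $q$ and the set of roots of $\lambda^2-\lambda+1$. This settles $q\leq13$. For $q=16$ there are two regular orbits besides $\F_4\setminus\F_2$, and for $q=32$ there are five. The Frobenius map has only cycles of length $4$, respectively $5$, on their union. So it fixes none of these orbits, and hence permutes them transitively. For $q=25$ there are two non-regular orbits of different lengths, as well as regular ones. For $q=27$ the $24$ elements outside $\F_3$ are too many for one orbit. For $q=64$ the subfields $\F_4$ and $\F_8$ show that $N(q)\geq3$.
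\end{proof}

\subsection{Two-graphs}
The \emph{two-graph} of a graph on $\Omega$ is the set $\cO$ of triples that contain an odd number of edges. On $4$-sets, $f$ then takes values in $\{0,2,4\}$. The \emph{Paley} and \emph{McLaughlin} two-graphs come from the graphs of those names with an isolated vertex $\infty$ added. Let $B$ be a non-degenerate alternating form on $\F_2^{2m}$. The \emph{symplectic} two-graph comes from the graph in which $x\sim y$ when $B(x,y)=1$. An \emph{orthogonal} two-graph is its restriction to the zero set of a quadratic form $Q$ that polarises to $B$. These two-graphs are preserved by the groups shown in Table~\ref{tab} \cite{taylor}, and in line 7 the group acts by affine maps.

\subsection{The Witt designs}\label{witt}
The blocks of $S(5,8,24)$, $S(4,7,23)$ and $S(3,6,22)$ are called \emph{octads}, \emph{heptads} and \emph{hexads}. A \emph{dodecad} is the support of a word of weight $12$ in the extended binary Golay code. An octad meets another octad in at most $4$ points, and a dodecad in at most $6$.

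We use Conway's description of the orbits of $M_{24}$ on subsets \cite[Ch.~10]{cs}. For $j=6,\ldots,12$ there are $2,2,3,3,3,3,5$ orbits on $j$-sets. Let $\mathsf T_7$ be the orbit of $7$-sets that lie in no octad. For $8\leq j\leq11$ the orbits are $\mathsf S_j$ (sets containing an octad), $\mathsf U_j$ (subsets of dodecads) and $\mathsf T_j$ (the rest). The numbers of ways to reach each orbit by adding one point are as follows:
\begin{equation}\label{conway}
\begin{gathered}
\mathsf T_7\to2\,\mathsf T_8+15\,\mathsf U_8,\qquad
\mathsf U_8\to8\,\mathsf T_9+8\,\mathsf U_9,\qquad
\mathsf T_9\to1\,\mathsf S_{10}+14\,\mathsf T_{10},\\
\mathsf U_9\to12\,\mathsf T_{10}+3\,\mathsf U_{10},\qquad
\mathsf T_{10}\to2\,\mathsf S_{11}+12\,\mathsf T_{11}.
\end{gathered}
\end{equation}
A set in $\mathsf T_{11}$ extends to three different orbits of $12$-sets, in $2$, $5$ and $6$ ways.

\section{Basic Cases}\label{basic}

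We start by removing the hypothesis $\delta\geq3$ from the $2$-transitivity assertion of \cite[Thm.~4.1]{gp}.

\begin{proposition}\label{2trans}
If $G$ is primitive and some $k$ is admissible for $G$, then $G$ is $2$-transitive.
\end{proposition}

\begin{proof}
Note that $v\geq6$. Suppose first that $t=1$, and let $\Sigma$ be the graph whose edges form one of the two orbits on pairs. By Ramsey's theorem we may choose the orbit so that some triple contains no edge. By primitivity $\Sigma$ and its complement are connected, so there are triples with exactly two edges and triples with exactly one. Triples of all three kinds contain a non-edge, and $G$ is transitive on non-edges. Hence $k\neq3$ by Lemma~\ref{path}(i). So $v\geq8$, and \eqref{bound} gives $n_3\leq3$ and $n_4\leq4$. In particular $\Sigma$ has no triangles.

Let $\kappa$ be the valency of $\Sigma$, and let $\mu\geq1$ be the number of common neighbours of two non-adjacent vertices. As $v\leq1+\kappa^2$ we have $\kappa\geq3$. Take a triple $\{x,y,y'\}$ whose only edge is $\{y,y'\}$. Since $y$ and $y'$ have no common neighbour, $\kappa\geq2\mu$, and so $\kappa-\mu\geq2$. Thus $x$ has neighbours $a,b,c$ of which only $a$ is adjacent to $y$. The sets
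\[
\{x,a,b,c\},\quad\{x,y,a,b\},\quad\{x,y,b,c\},\quad\{y,a,b,c\}
\]
induce a claw, a path with three edges, a path with two edges and an isolated vertex, and a graph with one edge. If $\mu\geq2$ there is also an induced $4$-cycle. If $\mu=1$ then $x$ has a neighbour $z$ adjacent to neither $y$ nor $y'$, and $\{x,z,y,y'\}$ induces two disjoint edges. In both cases $n_4\geq5$, a contradiction.

Hence $G$ is $2$-homogeneous and $n_3\leq2$. If $G$ is not $2$-transitive then it has odd order and preserves a regular tournament. As $v$ and $\binom v2$ are odd, $v\equiv3\pmod4$. The tournament has $\binom v2(v-3)/4$ transitive triples and $\binom v2(v+1)/12$ cyclic triples. Both numbers are positive and one is even, so $n_3\geq3$, again a contradiction.
\end{proof}

\begin{definition}
Consider a line of Table~\ref{tab}, and let $t+1$ be the size of the members of $\cO$. We call the line \emph{exact} if its group has $n_t=1$ and $n_{t+1}=2$, and the admissible integers and covering radii are precisely those listed.
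\end{definition}

In each line the group is $t$-homogeneous and preserves $\cO$. Once $n_{t+1}=2$ is known, $k=t+1$ is admissible by Lemma~\ref{path}(ii), and only larger values of $k$ need discussion.

\begin{proposition}\label{geom}
Lines 1 and 2 are exact.
\end{proposition}

\begin{proof}
Here $n_3=2$, by Lemma~\ref{cross} in the affine case. Suppose that $k\geq4$ is admissible. By \eqref{bound}, $n_4\leq3$, and if $k\geq5$ then $n_5\leq4$.

\case{Dimension $d\geq3$} A triangle can be extended by a point on one of its sides, by a point of its plane on no side, or by a point off its plane. This gives three orbits, so $k\geq5$ by Lemma~\ref{path}(i). It also shows that there are no collinear $4$-sets, so the space is $\PG(d,2)$ or $\AG(d,3)$. Five points spanning a solid satisfy a dependency that is unique up to scalars, and it may involve $3$, $4$ or $5$ of them. This gives three orbits on $5$-sets. In $\AG(d,3)$ the coplanar $5$-sets give two more, since the other four points of the plane may or may not contain a line. In $\PG(d,2)$ with $d\geq4$ the coplanar and the independent $5$-sets give two more.

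This leaves $\PG(3,2)$ with $5\leq k\leq7$. A basis extends to each of the three kinds of spanning $5$-set, so $k\neq5$. For $k=6,7$ let $\beta$ consist of $k-1$ of the eight points off a plane $\Pi$. Then $\deg_\beta$ is zero on the remaining points off $\Pi$. It is positive on the seven points of $\Pi$, and not constant there because its sum is $10$ or $15$. This contradicts Corollary~\ref{test}.

\case{Affine planes} If $q=3$ then $k=4$, and this is admissible because $n_4=2$. If $q\geq4$ there are collinear $4$-sets, $4$-sets with exactly three collinear points, parallelograms, and quadrangles that are not parallelograms, such as $\{(0,0),(1,0),(0,1),(\lambda,1)\}$ with $\lambda\neq0,\pm1$. So $n_4\geq4$.

\case{Projective planes} Here $q\geq3$ and $n_4=N(q)+2$, so $q\in\cQ$. For these $q$ the value $k=4$ is admissible by Lemma~\ref{path}(ii), as a quadrangle has distance $2$ from the set of collinear $4$-sets. Suppose that $k\geq5$. If $q\geq4$ then $n_5\geq5$: a $5$-set may be collinear, may have exactly four collinear points, or may be a quadrangle together with a point on two, one or none of its six sides. So $q=3$ and $k\leq6$. Take two lines $\{a,b,c,z\}$ and $\{y,y',y'',z\}$, and a point $x$ on neither. At $z,y'',x$ the values of $\deg_\beta$ are $3,0,1$ for $\beta=\{a,b,c,y\}$, and $4,1,2$ for $\beta=\{a,b,c,y,y'\}$. Corollary~\ref{test} now excludes $k=5$ and $k=6$.
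\end{proof}

\section{A Working Hypothesis}

By Lemma~\ref{key} and Proposition~\ref{2trans}, the groups in Theorem~\ref{main} satisfy the following condition, which no longer mentions $k$.

\begin{hypothesis}\label{hyp}
The group $G\leq\Sym(\Omega)$ is $2$-transitive, and $t$ is an integer with $3\leq t+1\leq v/2$, $n_t=1$ and $n_{t+1}=2$.
\end{hypothesis}

We say that $G$ \emph{belongs to} a line of Table~\ref{tab} if, after relabelling the points, $G$ is a subgroup of the group in that line and the members of $\cO$ have size $t+1$. We shall show that $G$ always belongs to some line, and that every line is exact. When we verify exactness, $G$ denotes the full group in the line. The list of $2$-transitive groups is taken from \cite[Secs.~7.3 and 7.4]{cam}, and subdegrees and cycle types for sporadic actions from \cite{atlas}.

\subsection{$G$ is $2$-transitive of Affine Type}\label{affine}

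\begin{proposition}\label{aff}
A group of affine type that satisfies Hypothesis~\ref{hyp} belongs to one of lines 2--5. Lines 3--5 are exact.
\end{proposition}

\begin{proof}
The list of affine $2$-transitive groups shows that one of the following holds:
\begin{itemize}
\item[(a)] $G\leq\AGaL(d,q)$ with $v=q^d$, $d\geq2$ and $q\geq3$;
\item[(b)] $G=\AGL(1,v)$ with $v$ prime;
\item[(c)] $G\leq2^{2m}{:}\Sp(2m,2)$ with $v=2^{2m}$ and $m\geq2$;
\item[(d)] $G\leq\AGaL(1,2^d)$ with $d$ prime, or $G$ is one of the $3$-transitive groups $\AGL(d,2)$ and $2^4{:}A_7$.
\end{itemize}
In (a) we have $t=2$ and the collinear triples form one orbit, so $N(q)=1$ and $G$ belongs to line 2. In (b), $N(v)=n_3\leq2$, which gives line 3. In (c), $G$ belongs to line 4. If $G\leq\AGaL(1,2^d)$ in (d), then $N(2^d)\leq2$, so $v=8$ or $32$ and $G$ contains $\AGL(1,v)$. By Lemma~\ref{cross}, $G\neq\AGL(1,32)$ and the other groups are $3$-homogeneous. So in all cases of (d) we have $t=3$, and $G$ belongs to line 5.

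\case{Line 3} We have $n_3=N(v)=2$. If $k\geq4$ then $v=11$ and $\binom v4=3|G|$. Since $\{\pm1,\pm2\}$ has a non-trivial stabiliser, $n_4\geq4$, contrary to \eqref{bound}.

\case{Line 4} Witt's theorem gives $n_3=2$. There are affine planes with $f=0$ and with $f=4$. Choose $a,b$ with $B(a,b)=1$, and $0\neq w\in\langle a,b\rangle^\perp$. The sets
\begin{equation}\label{sympl}
\{0,a,b,w\}\quad\text{and}\quad\{0,a,b,a+b+w\}
\end{equation}
are not planes, and have $f=2$ and $f=4$ respectively. So $n_4\geq4$, and no $k\geq4$ is admissible.

\case{Line 5} Attach to a $j$-set the binary code of length $j$ formed by its even subsets with sum zero. Two $j$-sets lie in the same orbit exactly when their codes are equivalent. The codes that occur are the even codes of dimension at least $j-d-1$ with no word of weight $2$. For $j=4,5$ such a code is zero or is spanned by a word of weight $4$. So $n_4=2$, and $n_5=2$ if $d\geq4$. For $j=6$ the possible lists of non-zero weights are the empty list, $(4)$, $(6)$ and $(4,4,4)$. If $d\geq5$ then $n_6=4>n_5+1$, so no $k\geq6$ is admissible.

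Let $d=4$. Then $n_6=3$. Also $n_7=3$, the codes being the simplex code and the $2$-dimensional codes with weights $(4,4,4)$ and $(4,4,6)$. The $6$-set $\{0,e_1,\ldots,e_4,e_1+\cdots+e_4\}$ has at most four points in any hyperplane. Hence for $k=6,7$ the $k$-subsets of hyperplanes form a design of covering radius at least $2$, and Lemma~\ref{path}(ii) applies. For $k=8$, take a hyperplane $\Pi$, distinct points $a,b\in\Pi$ and a point $y\notin\Pi$, and put $\beta=(\Pi\setminus\{a,b\})\cup\{y\}$. Then $\deg_\beta$ is $4$ at $a$, is $3$ at $y+a+b$, and is $2$ at the other six points outside $\Pi\cup\{y\}$. So $k=8$ is not admissible.
\end{proof}

\subsection{$G$ is $2$-transitive of Almost Simple Type}\label{as}
Let $T$ be the socle of $G$, and note that $T\neq A_v$. We treat $t=2$ and $t\geq3$ separately.

\begin{proposition}\label{as2}
An almost simple group that satisfies Hypothesis~\ref{hyp} with $t=2$ belongs to line 1 or to one of lines 6--11. Lines 6--11 are exact.
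\end{proposition}

\begin{proof}
If $T=\PSL(d+1,q)$ acting on a projective space of dimension $d\geq2$, or $T=A_7$ with $v=15$, then $G$ belongs to line 1. If $T=\PSL(2,q)$ with $v=q+1$, then $G$ is $3$-homogeneous unless $q\equiv1\pmod4$ and $G\leq\PSiL(2,q)$, which is line 6. The groups $\Sp(2m,2)$ and $Co_3$, and $\PSL(2,11)$ with $v=11$, are those of lines 7, 8 and 11. In lines 6, 7, 8 and 11 the stabiliser of two points has two orbits on the other points, so $n_3=2$. The remaining groups that are not $3$-homogeneous are $HS$ and the Ree, unitary and Suzuki groups. Recall that $n_4\leq3$ if some $k\geq4$ is admissible.

\case{$HS$ and the Ree groups} In $HS$ the stabiliser of two points has orbits of lengths $12$, $72$ and $90$ on the other points. The three orbits on ordered triples have different sizes, so each is invariant under reordering, and $n_3=3$. For the Ree groups, including $\PGaL(2,8)$ of degree $28$, we have $v=q^3+1$ with $q=3^e$, and $|G|\leq(q^3+1)q^3(q-1)e$. The inequality $\binom v3\leq2|G|$ gives $q^2+q+1\leq12e$, which never holds.

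\case{Unitary groups} Let $T=\PSU(3,q)$ with $q=p^e\geq3$, preserving the hermitian form $h$. To an ordered triple of isotropic points $\langle x\rangle,\langle y\rangle,\langle z\rangle$ attach the class of $\pi=h(x,y)h(y,z)h(z,x)$ in $\F_{q^2}^*/\F_q^*$. The Gram determinant is $\pi+\pi^q$, so one of the $q+1$ classes corresponds to the collinear triples. We can rescale so that $h(x,y)=h(y,z)=1$ and $h(z,x)$ is any chosen element of the class. As all non-degenerate hermitian $3$-spaces are isometric, the other $q$ classes correspond bijectively to the orbits of $\PGU(3,q)$ on ordered non-collinear triples. Reordering replaces $\pi$ by $\pi$ or $\pi^q$. Thus $\PGaU(3,q)$ has $n_3=2$ exactly when $\Aut(\F_{q^2})$ is transitive on these $q$ classes. This requires $q\leq2e$, so $q=4$; and squaring is indeed transitive on the non-identity elements of a group of order $5$. This is line 9. The unital has $208$ lines of size $5$, so there are $1040$ collinear $4$-sets and $124800$ with exactly three collinear points. The other $551200$ are too many for one orbit, as $|G|=249600$. Hence $n_4\geq4$.

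\case{Suzuki groups} Let $T=\Sz(q)$ with $q=2^e\geq8$. Its order $(q^2+1)q^2(q-1)$ is prime to $3$ and only the identity fixes three points, so the stabiliser of a triple has order at most $2$. Each of the $(q^2+1)(q-1)$ involutions fixes one point, and so $q^2/2$ triples. These triples therefore form a single orbit of length $|T|/2$, and the others fall into $(q-2)/6$ regular $T$-orbits. For $G$ to fuse the latter we need $(q-2)/6\leq e$, so $q=8$ or $32$. If $q=8$ then $n_3=2$. Let $q=32$, and suppose that $\Aut(T)=T.5$ does not fuse the five regular orbits. Then a triple in a regular orbit is fixed, necessarily pointwise, by a subgroup of order $5$. The stabiliser of two points is $31{:}5$, so we may take this subgroup to be the group of field automorphisms. Its five fixed points are permuted naturally by $\Sz(2)\cong\AGL(1,5)$, in which every triple is fixed by an involution. This contradiction shows that $n_3=2$, as in line 10. In both cases $\binom v4>3|\Aut(T)|$, so no $k\geq4$ is admissible.

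\case{Lines 6--8} Suppose that $k\geq4$ is admissible. In line 6 we have $q=p^e\geq9$, and $f$ takes all of the values $0,2,4$ on $4$-sets. So the $4$-sets with $f=2$ form one orbit. The set $\{\infty,0,1,\lambda\}$ has $f=2$ unless $\lambda$ and $1-\lambda$ are both squares, and so for $3(q-1)/4$ values of $\lambda$. Hence $3(q-1)/4\leq6e$, which gives $q=9$. In line 7 the sets \eqref{sympl} lie in $\Omega$ if we choose $Q(a)=Q(b)=0$, and $Q(w)=0$ or $1$ respectively. So $f=2$ and $f=4$ occur. If $Q$ has Witt index at least $3$, then a totally singular $3$-space contains both planar and non-planar $4$-sets with $f=0$, and $n_4\geq4$. Hence $v=28$.

Now let $v=10$, $28$ or $276$. Replacing $\cO$ by the other orbit if necessary, we may regard it as the two-graph of $\Sigma\cup\{\infty\}$, where $\Sigma$ is the point graph of the generalised quadrangle of order $(2,1)$ or $(2,4)$, or the McLaughlin graph, respectively. In each case $G_\infty=\Aut(\Sigma)$, and this group is transitive on the triples with any given number of edges \cite{cm}. A $4$-set with $f=2$ has a point that lies in exactly one of its two members of $\cO$. So every $4$-set is equivalent under $G$ to $\{\infty\}\cup\tau$, where $\tau$ has $0$, $1$ or $3$ edges according as $f=0$, $2$ or $4$. Thus $n_4=3$. A set with $f=0$ shares no triple with a set with $f=4$, so $k=4$ is admissible by Lemma~\ref{path}(ii).

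The McLaughlin graph induces the point graph of a generalised quadrangle of order $(3,9)$ on the neighbours of a vertex. In each of the three quadrangles an induced path on three vertices extends to a $4$-cycle, to a path on four vertices, and to a triangle with a pendant edge. Adding $\infty$ gives $5$-sets with $f=4,5,6$ that contain a common $4$-set. So $k=5$ is not admissible, which finishes the case $v=10$. For $v=28$ and $276$ there are also independent $4$-sets and claws, which give $f=0$ and $3$. So $n_5\geq5$, and no $k\geq5$ is admissible.

\case{Line 11} Here $G$ preserves the $2$-$(11,5,2)$ biplane, any two of whose $11$ blocks meet in two points. Every $4$-set contains a member of $\cO$, since otherwise its six pairs would lie in twelve distinct blocks. So a given member of $\cO$ extends to every orbit on $4$-sets. There are at least three such orbits: of the $330$ sets, $55$ lie in a block and another $165$ are disjoint from a block. Hence $k=4$ is not admissible. In $J(11,5)$ the blocks have $330$ neighbours. These form one orbit, because a block stabiliser has point orbits of coprime lengths $5$ and $6$. If $k=5$ were admissible, the blocks would therefore be an end of the path of orbits. The other $121$ vertices are all at distance $2$ from the blocks, so they would form one orbit. But $121$ does not divide $|G|=660$.
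\end{proof}

\begin{proposition}\label{as3}
An almost simple group that satisfies Hypothesis~\ref{hyp} with $t\geq3$ belongs to one of lines 12--20. These lines are exact.
\end{proposition}

\begin{proof}
Either $T$ is a Mathieu group, and $G$ belongs to one of lines 15--20, or $T=\PSL(2,q)$ with $v=q+1\geq8$. In the second case $N(q)\leq n_4\leq2$, and we apply Lemma~\ref{cross}. If $q=8$ then $G$ is $4$-homogeneous, contrary to $t+1\leq v/2$. If $q=32$ then $G=\PGaL(2,32)$ and $t=4$. Here $|G|=163680$ and $\binom{33}5=237336$. The longer of the two orbits on $5$-sets would be regular, and the other would have length $73656$, which does not divide $|G|$. So $q\in\{7,9,11,16\}$, and $G$ belongs to one of lines 12--14, in which $n_4=N(q)=2$.

For three of the groups we apply the orbit-counting lemma to the data in Table~\ref{cyc}.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{l p{9.5cm} l}
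\hline\hline
Group&Cycle types of non-identity elements (number of elements)&Orbits\\ \hline
$\PGL(2,9)$&$1^22^4$ (45), $2^5$ (36), $1^13^3$ (80), $1^24^2$ (90), $5^2$ (144), $1^28^1$ (180), $10^1$ (144)&$n_5=2$\\
$\PGL(2,11)$&$1^22^5$ (66), $2^6$ (55), $3^4$ (110), $4^3$ (110), $1^25^2$ (264), $6^2$ (110), $1^210^1$ (264), $1^111^1$ (120), $12^1$ (220)&$n_5=2$, $n_6=4$\\
$M_{11}$, $v=12$&$1^42^4$ (165), $1^33^3$ (440), $2^24^2$ (990), $1^25^2$ (1584), $1^12^13^16^1$ (1320), $4^18^1$ (1980), $1^111^1$ (1440)&$n_4=n_5=2$, $n_6=3$\\ \hline
\end{tabular}
\smallskip
\caption{Orbit counts for three small groups}\label{cyc}
\end{table}

\case{Lines 12--13} For $q=7$ only $k=4$ arises. For $q=9$ and $11$ we have $n_5=2$, so $k=5$ is admissible. For $q=11$ the value $k=6$ is not, as $n_6>n_5+1$.

\case{Line 14} Call the $68$ sublines \emph{circles}; they form a $3$-$(17,5,1)$ design. The stabiliser in $T$ of a circle $L$ is $A_5$. Its elements of order $2$ and $3$ fix no point off $L$, so it is transitive on the $12$ such points, with stabilisers of order $5$. Hence the $4080$ neighbours of circles in $J(17,5)$ form one orbit.

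Let $W$ be one of the $30$ additive subgroups of order $4$ of $\F_{16}$ that are not $\F_4$-subspaces. As $N(16)=2$, the group $G_\infty$ is transitive on the $120$ cosets of these subgroups. The stabiliser of $W\cup\{\infty\}$ fixes $\infty$. Otherwise the conjugates of the group of translations by $W$ would generate a subgroup $A_5$ of $T$ acting naturally on this set, and an element $x\mapsto\omega x$ of order $3$ would preserve $W$. So $W\cup\{\infty\}$ lies in an orbit of length $17\cdot120=2040$. Since $68+4080+2040=\binom{17}5$, we have $n_5=3$, and the circles form a $G$-completely transitive design.

It remains to exclude $k=6,7,8$. For $y\notin L$, the circle $L$ is an oval in the derived affine plane of order $4$ at $y$. Its tangents meet in a nucleus $\bar y$, which is an affine point because the line at infinity misses $L$. Thus all five circles through $y$ and $\bar y$ meet $L$ in one point, and $\bar{\bar y}=y$. For any further point $y'\notin L$, the five circles through $y$ and $y'$ meet $L$ in $2,2,1,0,0$ points. Fix such a point $y'$, and let $z$ be the point of $L$ on the circle through $y,\bar y,y'$. In each of the following cases Corollary~\ref{test} is violated.
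\begin{itemize}
\item For $k=6$ take $\beta=L\cup\{y,y'\}$. Then $\deg_\beta$ is $2$ at $y$, is $4$ at $z$, and is $5$ on $L\setminus\{z\}$.
\item For $k=7$ take $\beta=L\cup\{y,\bar y,y'\}$. Then $\deg_\beta$ is $3$ at $y$, is $5$ at $y'$, and is $6$ on $L\setminus\{z\}$.
\item For $k=8$ take $\beta=L\cup\{y,y'\}$. Then $\deg_\beta(\bar y)=3$. For $x\notin\beta$, we have $\deg_\beta(x)=4$ if the circle through $x,y,y'$ misses $L$, and $\deg_\beta(x)=6$ if it meets $L$ twice.
\end{itemize}

\case{Lines 15--17} In lines 15 and 16 only $k=t+1$ arises. The stabiliser of a $t$-set has orbits of lengths $1$ and $6$ on the other points, so $n_{t+1}=2$. In line 17, $k=4$ and $5$ are admissible by Table~\ref{cyc}. The $22$ blocks of the invariant $3$-$(12,6,2)$ design have at most $792$ neighbours among the $924$ vertices of $J(12,6)$. So their covering radius is at least $2=n_6-1$, and $k=6$ is admissible.

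\case{Line 18} Regard $G$ as the stabiliser in $M_{24}$ of a pair $\{a,b\}$. Each $5$-set lies in a unique octad $O$. The stabiliser of $O$ in $M_{24}$ induces $A_8$ on $O$, with kernel regular on the other $16$ points. It is transitive on the pairs outside $O$, and the stabiliser of such a pair induces $\AGL(3,2)$ on $O$, which is transitive on $5$-subsets \cite[Ch.~10]{cs}. So the $G$-orbit of a $5$-set is determined by $|O\cap\{a,b\}|$, and $n_5=3$. Let $\eta$ be a $7$-subset of $\Omega$ such that $\eta\cup\{a\}$ is an octad. It meets each hexad in at most $3$ points, so the $5$-subsets of hexads form a design of covering radius at least $2$. Thus $k=5$ is admissible, and $n_4=2$ by Lemma~\ref{key}(i).

On $6$-sets, $f$ takes the values $15$ (a hexad), $5$ (five points of a hexad and another point) and $0$ (a subset of $\eta$). Let $\beta$ consist of four points of a hexad $L$ and a point $y\notin L$. For each of the $15$ points $x\notin L\cup\{y\}$ we have $f(\beta\cup\{x\})=1+\deg_\beta(x)$, where $\deg_\beta(x)$ counts the pairs in $\beta\cap L$ that lie in a hexad with $x$ and $y$. These pairs are disjoint, so $\deg_\beta(x)\leq2$. The sum over $x$ is $6\cdot3=18$, so $\deg_\beta$ is not constant. Hence $f$ also takes two of the values $1,2,3$. So $n_6\geq5$, and by \eqref{bound} no $k\geq6$ is admissible.

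\case{Line 19} Let $G$ be the stabiliser of $\infty$ in $M_{24}$. An octad that avoids $\infty$ meets each heptad in at most $4$ points. So for $k=5,6,7$ the $k$-subsets of heptads form a design of covering radius at least $k-4$. It is known that $n_7=4$ (\cite[Table 1]{kmm}; see \cite[Sec.~2]{gp}), so $k=7$ is admissible. Lemma~\ref{key}(i) then gives $n_5=2$ and $n_6=3$, so $k=5$ and $6$ are admissible too.

For a $(k-1)$-set $\beta\subseteq\Omega$, the $G$-orbit of $\beta\cup\{x\}$ determines the $M_{24}$-orbits of both $\beta\cup\{x\}$ and $\beta\cup\{\infty,x\}$. For $k=8,9,10$ choose $\beta$ so that $(\beta,\beta\cup\{\infty\})$ has type $(\mathsf T_7,\mathsf U_8)$, $(\mathsf U_8,\mathsf T_9)$, $(\mathsf U_9,\mathsf T_{10})$ respectively. By \eqref{conway} these two invariants partition $\Omega\setminus\beta$ into parts of sizes
\[
2+14\text{ and }8+8,\qquad 7+8\text{ and }1+14,\qquad 11+3\text{ and }2+12
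\]
respectively. In each case the two partitions differ, so their common refinement has at least three parts. For $k=11$ choose $\beta\cup\{\infty\}\in\mathsf T_{11}$; then the second invariant alone takes three values. By Lemma~\ref{path}(i), no $k\geq8$ is admissible.

\case{Line 20} We have $n_6=n_7=2$. For $8\leq k\leq11$ we have $n_k=3$, and a set in $\mathsf U_k$ is at distance at least $2$ from $\mathsf S_k$, since it has at most $6$ points in any octad. So $k=6,\ldots,11$ are admissible. Finally $n_{12}=5>n_{11}+1$, so $k=12$ is not.
\end{proof}

\begin{remark}
The design of circles in line 14 is discarded in the proof of \cite[Lem.~4.4]{gp}, where $|C_2|$ is evaluated as $2^2\cdot11^2\cdot17$. The correct value is $2040$, and the design is completely transitive.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}

Suppose that $C$ is $G$-completely transitive in $J(v,k)$, where $G$ is primitive and $3\leq k\leq v/2$. By Proposition~\ref{2trans} and Lemma~\ref{key}(i), $G$ satisfies Hypothesis~\ref{hyp}. A $2$-transitive group is of affine or almost simple type, so by Propositions~\ref{aff}, \ref{as2} and~\ref{as3}, $G$ belongs to a line of Table~\ref{tab}. Let $H$ and $\cO$ be the group and the family in that line. Then $\cO$ is one of the two $G$-orbits on $(t+1)$-sets, and by Corollary~\ref{over}, $C$ is $H$-completely transitive. Every line is exact, by the same three propositions and Proposition~\ref{geom}, so $k$ is one of the listed values. By Lemma~\ref{key}(ii), $C$ is the set of vertices on which $f$ is greatest, or the set on which it is least.

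Conversely, take a line of Table~\ref{tab}, with group $H$, and one of its values of $k$. Then $H$ is $2$-transitive, and hence primitive. Since the line is exact, $J(v,k)$ contains an $H$-completely transitive design $D$. By Lemma~\ref{key}(ii) the two designs described in Theorem~\ref{main} are $D$ and $D_\rho$, and by Lemma~\ref{path}(i) both are $H$-completely transitive. This proves Theorem~\ref{main}, and Corollary~\ref{cor} can be read from Table~\ref{tab}. \qed

\end{document}
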